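\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A Meinardus theorem without the third condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meinardus' theorem, and its extension to several poles by Granovsky and Stark, rest on two analytic conditions and on a third one that suppresses the minor arcs. We remove the third condition. For weighted partitions, selections and assemblies, under a mild growth assumption, the classical main term has to be multiplied by an absolutely convergent singular series. This yields a necessary and sufficient condition for the classical formula. For weighted partitions with real weights, the condition is just that the allowed parts have greatest common divisor one. For the other two structures, irrational frequencies can occur in the singular series, and we find the exact threshold for this. We also determine the exact exponent of the error in the saddle point expansion.
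\end{abstract}

\section{The main results, their history and motivation}

Granovsky and Stark \cite{GS} enumerated three types of decomposable structures whose Dirichlet generating function has several positive poles. Their theorem has three hypotheses. Our purpose is to find the asymptotics when the third, arithmetic, hypothesis is dropped altogether. Section 1 contains the setting, the results and a comparison with earlier work. All proofs are in Section 2.

Given weights $b_k\ge0$, $k\ge1$, let $f(z)=\sum_{n\ge0}c_nz^n$ be one of
\[
f^{(1)}(z)=\prod_{k\ge1}(1-z^k)^{-b_k},\qquad
f^{(2)}(z)=\prod_{k\ge1}(1+z^k)^{b_k},\qquad
f^{(3)}(z)=\exp\Big(\sum_{k\ge1}b_kz^k\Big).
\]
These count weighted partitions ($i=1$), selections ($i=2$) and assemblies ($i=3$). As usual, the $b_k$ are integers when $i=2$. We mostly omit the index $i$. We write $\TT=\mathbb R/\ZZ$, $\ee(x)=e^{2\pi\ii x}$, and $\|x\|$ for the distance from $x$ to $\ZZ$. Put
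\[
B(x)=\sum_{k\le x}b_k,\qquad W(x)=\frac1{x^2}\sum_{k\le x}k^2b_k,\qquad
L_q=\sum_{q\nmid k}b_k,\qquad D(s)=\sum_{k\ge1}b_kk^{-s}.
\]
We use the following hypotheses.

\medskip
{\bf Condition $(G)$.} $b_k=O(k^{C_1})$ for some $C_1\ge0$, and $W(x)/\log^2x\to\infty$ as $x\to\infty$.

\smallskip
{\bf Condition $(R)$.} $B(x)\asymp x^\rho$ as $x\to\infty$, for some $\rho>0$.

\smallskip
{\bf Condition $(I)$.} $D(s)$ converges for $\Re s>\rho$ and continues meromorphically to $\Re s\ge-C_0$, for some $0<C_0<1$. Its only singularities there are simple poles $0<\rho_1<\dots<\rho_r=\rho$, with real residues $A_1,\dots,A_r$, where $A_r>0$.

\smallskip
{\bf Condition $(II)$.} For some $a<\pi/2$, $D(s)=O(e^{a|\Im s|})$ as $|\Im s|\to\infty$, uniformly in $-C_0\le\Re s\le\rho+1$.

\medskip
{\bf Remark.} By Lemma~\ref{gen} below, $(I)$ and $(II)$ imply $(R)$, and $(R)$ implies $(G)$. Conditions $(I)$ and $(II)$ are slightly weaker than those of \cite{GS}. Condition $(III)$ of \cite{GS}, which we never assume, requires $\sum_kb_ke^{-k\delta}\sin^2(\pi k\alpha)$ to exceed a prescribed multiple of $|\log\delta|$, uniformly for $\sqrt\delta\le|\alpha|\le1/2$.

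\medskip
We work in Khintchine's probabilistic framework, as in \cite{GSE,GS}. For $\delta>0$ let $\cF(\delta)=f(e^{-\delta})$, and define a random variable $U_\delta$ by
\begin{equation}\label{rep}
c_n=e^{n\delta}\cF(\delta)\,\PP(U_\delta=n),\qquad n\ge0.
\end{equation}
Its cumulants are $\kappa_s=(-1)^s(\log\cF)^{(s)}(\delta)$, and we put $\sigma^2=\kappa_2$. Under $(G)$ the mean $\kappa_1(\delta)$ decreases from $\infty$ to $0$. So $\kappa_1(\delta_n)=n$ has a unique solution, and $\delta_n\to0$. The classical main term is
\[
M_n=\frac{e^{n\delta_n}\cF(\delta_n)}{\sqrt{2\pi}\,\sigma(\delta_n)}.
\]
The characteristic function $\phi_\delta(\alpha)=f(e^{-\delta}\ee(\alpha))/\cF(\delta)$ has no zeros. For $i=1,2,3$ its modulus equals, respectively,
\begin{equation}\label{mod}
\prod_k\Big(1+\frac{\sin^2\pi k\alpha}{\sinh^2\frac{k\delta}2}\Big)^{-b_k/2},\quad
\prod_k\Big(1-\frac{\sin^2\pi k\alpha}{\cosh^2\frac{k\delta}2}\Big)^{b_k/2},\quad
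\exp\Big(-2\sum_kb_ke^{-k\delta}\sin^2\pi k\alpha\Big).
\end{equation}
Hence $|\phi_\delta(\theta)|$ decreases to a limit $\gamma(\theta)$ as $\delta\downarrow0$. We have $\gamma^{(1)}(\theta)=1$ if $k\theta\in\ZZ$ whenever $b_k>0$, and $\gamma^{(1)}(\theta)=0$ otherwise, while
\[
\gamma^{(2)}(\theta)=\prod_{k:\,b_k>0}|\cos\pi k\theta|^{b_k},\qquad
\gamma^{(3)}(\theta)=\exp\Big(-2\sum_kb_k\sin^2\pi k\theta\Big).
\]

Under $(I)$ we need some constants. Let $\chi(s)$, $h_0$ and $d_0$ be given by
\[
\begin{array}{c|ccc}
 &\chi(s)&h_0&d_0\\ \hline
i=1&\zeta(s+1)&D'(0)&D(0)\\
i=2&(1-2^{-s})\zeta(s+1)&D(0)\log2&0\\
i=3&1&D(0)&0
\end{array}
\]
and let $\hat h_l=A_l\Gamma(\rho_l+1)\chi(\rho_l)$ for $1\le l\le r$. For a vector $m=(m_1,\dots,m_{r-1})$ of nonnegative integers with sum $|m|$, put
\[
\lambda(m)=\frac{\rho-\sum_{l<r}m_l(\rho-\rho_l)}{\rho+1}.
\]
For the finitely many $m$ with $\lambda(m)\ge0$, put
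\[
K_m=(-1)^{|m|+1}\frac{\hat h_r}{\rho+1}\,\frac{\Gamma(\lambda(m)+|m|-1)}{\Gamma(\lambda(m)+1)}
\prod_{l<r}\frac{(\hat h_l/\hat h_r)^{m_l}}{m_l!}.
\]

\begin{theorem}[Meinardus type theorem with a singular series]\label{main}
Let $i\in\{1,2,3\}$ and assume $(G)$.

\smallskip\noindent
(a) We have $\sum_{\theta\in\TT}\gamma(\theta)<\infty$ and, as $n\to\infty$,
\[
c_n=M_n\big(\fS_n+o(1)\big),\qquad
\fS_n=\sum_{\theta\in\TT}\gamma(\theta)\cos\big(2\pi n\theta-\arg\phi_{\delta_n}(\theta)\big).
\]
(b) The following are equivalent:
\begin{itemize}
\item $c_n\sim M_n$;
\item $c_n>0$ for large $n$, and $c_{n+1}/c_n\to1$;
\item $\gamma(\theta)=0$ for all $\theta\in(0,1)$.
\end{itemize}
(c) If $(I)$ and $(II)$ hold, then
\begin{equation}\label{explicit}
M_n\sim\frac{e^{h_0}}{\sqrt{2\pi(\rho+1)\hat h_r}}
\Big(\frac n{\hat h_r}\Big)^{-\frac{2+\rho-2d_0}{2(\rho+1)}}
\exp\Big(\sum_{m:\,\lambda(m)\ge0}K_m\Big(\frac n{\hat h_r}\Big)^{\lambda(m)}\Big).
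\end{equation}
\end{theorem}

By the formulae for $\gamma$, the necessary and sufficient condition in (b) reads as follows.
\begin{itemize}
\item[] $i=1$: \ $\gcd\{k:b_k>0\}=1$.
\item[] $i=2$: \ for each $\theta\in(0,1)$, either $\sum_kb_k\|k\theta\|^2=\infty$, or $\|k\theta\|=\frac12$ for some $k$ with $b_k>0$.
\item[] $i=3$: \ for each $\theta\in(0,1)$, $\sum_kb_k\|k\theta\|^2=\infty$.
\end{itemize}
No rate of divergence and no uniformity in $\theta$ is required. Condition $(III)$ forces the divergence, so Theorem~\ref{main} contains the main theorem of \cite{GS}.

The next result says how far the saddle point expansion of $c_n$ can be continued. Define the Edgeworth terms
\[
Q_j=\sum(-1)^k(2k-1)!!\prod_{s\ge3}\frac1{m_s!}\Big(\frac{\kappa_s}{s!\,\sigma^s}\Big)^{m_s}.
\]
The sum is over integers $m_3,m_4,\ldots\ge0$ with $\sum(s-2)m_s=2j$, and $2k=\sum sm_s$. Thus $Q_0=1$ and $Q_1=\kappa_4/(8\sigma^4)-5\kappa_3^2/(24\sigma^6)$. Put
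\[
S_N(n)=M_n\sum_{0\le j\le N/\rho}Q_j(\delta_n),\qquad
L=\liminf_{\delta\to0}\ \min_{\|\alpha\|\ge\delta}\frac{\log|\phi_\delta(\alpha)|}{\log\delta}\in[0,\infty].
\]

\begin{theorem}[Exact exponent of the error]\label{error}
Assume $(R)$, so that $\delta_n\asymp n^{-1/(\rho+1)}$.

\smallskip\noindent
(a) For $i=1,2,3$, the estimate
\begin{equation}\label{EN}
c_n=S_N(n)+O(M_n\delta_n^N)
\end{equation}
holds for every $0<N<L$ and fails for every $N>L$.

\smallskip\noindent
(b) For $i=1$ we have $L=\min_{p\ \mathrm{prime}}L_p$. Suppose that $0<L<\infty$. Then $c_n-S_L(n)$ is not $o(M_n\delta_n^L)$. If the weights are integers, it is $O(M_n\delta_n^L)$.
\end{theorem}

Our last result decides when the criterion of Theorem~\ref{main} reduces to congruence conditions. Note that $(R)$ always gives $b_k=O(k^\rho)$.

\begin{theorem}[Threshold for irrational frequencies]\label{irr}
Let $i\in\{2,3\}$, $\rho>0$ and $0\le\beta\le\rho$.

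\smallskip\noindent
(a) Let $3\rho\ge2+2\beta$. Assume $(R)$ and $b_k=O(k^\beta)$. Then $\gamma$ vanishes at all irrational points. For $i=3$, $c_n\sim M_n$ if and only if $L_q=\infty$ for all $q\ge2$. For $i=2$, $c_n\sim M_n$ if and only if every $q\ge2$ with $L_q<\infty$ is even and has $b_k>0$ for some $k\equiv q/2\pmod q$.

\smallskip\noindent
(b) Let $3\rho<2+2\beta$. There are integer weights $b_k=O(k^\beta)$ satisfying $(I)$ and $(II)$, with the single pole $\rho$ and with $D$ of polynomial growth, such that
\[
\sum_{k\le x,\ q\nmid k}b_k\gg_qx^\rho\quad(x\to\infty)\quad\text{for every }q\ge2,
\qquad\text{but}\qquad c_n\not\sim M_n.
\]
\end{theorem}

So the threshold is $\rho=2/3$ for bounded weights and $\rho=2$ for unrestricted weights.

\medskip
{\bf Example.} Let $b_1=b>0$ and $b_{2k}=k^{\rho-1}$, with all other weights zero. Then $D(s)=b+2^{-s}\zeta(s-\rho+1)$ satisfies $(I)$ and $(II)$, while $(III)$ fails at $\alpha=1/2$. For weighted partitions, $c_n\sim M_n$ for all $b$ and $\rho$, and $L=b$. For assemblies, $c_n\sim(1+(-1)^ne^{-2b})M_n$.

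\medskip
{\bf History and motivation.}
Meinardus \cite{M} treated $i=1$ and one pole. Granovsky, Stark and Erlihson \cite{GSE} weakened his third condition to $(III)$ and included $i=2,3$. Several poles were admitted in \cite{GS}, and more general products in \cite{GS2}. A uniform logarithmic bound of type $(III)$ already occurs in the work of Roth and Szekeres \cite{RS}.

For $i=1$ there are results under weaker arithmetic assumptions. Richmond \cite{Ri} studied sets of parts under Bateman--Erd\H os coprimality conditions. Debruyne and Tenenbaum \cite{DT} showed that $\gcd=1$ suffices when $b_k\in\{0,1\}$ and there is one pole; in that case $\rho\le1$. Bridges, Brindle, Bringmann and Franke \cite{BBBF} allowed integer weights and several poles. They assume that for each prime $p$ at least $\ell>\rho/2$ allowed parts are prime to $p$, and the minor arcs contribute $O(\delta_n^{\ell-\rho/2})$ to their relative error. Most recently, Onggarbay and Yeliussizov \cite{OY} proved $c_n\sim M_n$ for real weights, allowing poles of higher order and complex poles, provided that $\min_pL_p>\rho/2$.

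Theorem~\ref{main} lowers the bound $\rho/2$ to $0$, which is best possible, and its parts (a) and (b) need no continuation of $D$. Theorem~\ref{error} replaces the exponent $\ell-\rho/2$ by the optimal one, $L\ge\ell$. Formula \eqref{explicit} makes the constants of \cite{GS} explicit. It is an application of Lagrange inversion, which was used for this purpose in \cite{BBBF,BFH}; other ways to compute the exponent are given in \cite{OY}.

A necessary and sufficient condition for $c_n\sim M_n$ was stated by Granovsky \cite[Theorem 2]{Gr}, for a class of models whose Dirichlet series continues to the whole plane. It asks that $\sum_{k\le n,\,q\nmid k}b_k\gg\log n$ (or $\log^2n$, depending on the model) for each $q\ge2$. The example above shows that such growth is not necessary, as does an example in \cite{DT}. Theorem~\ref{irr}(b) shows that under $(I)$ and $(II)$ it is not sufficient for $i=2,3$.

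Several ideas below have earlier sources. Divergence of $\sum\|k\theta\|^2$ over a set of integers is Cassels' condition \cite{C}. Together with a growth assumption, he showed, it makes every large integer a sum of distinct elements of the set. Under $(G)$, Theorem~\ref{main} counts these representations. Estimating level sets of a characteristic function through their sums and differences is the method of Hal\'asz \cite{H}. For uniformly bounded summands, exceptional frequencies and trigonometric corrections in local limit theorems are studied in \cite{DS,DH}. Fibonacci numbers were used to defeat a local limit theorem by Gamkrelidze \cite{Ga}, and an exponent $2/3$ is familiar from sufficient conditions for dense sequences (compare \cite{ER,PR}).

\section{Proofs}

The main step is in Subsection 2.3. There we show that $|\phi_\delta|$ has few high peaks and that each is as narrow as the peak at the origin. The width is of order $1/\sigma$, which under $(R)$ is $\delta^{1+\rho/2}$. The bound $\rho/2$ in earlier work comes from using arcs of width $\delta$.

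Implied constants, and the positive constants $c$, may depend on the weights and on fixed parameters such as $N$ and $\eps$. They never depend on $n$, $\delta$, $\alpha$ or the level $T$.

\subsection{Estimates of the generating functions}

\begin{lemma}\label{gen}
(i) Under $(I)$ and $(II)$, as $\delta\to0$,
\begin{equation}\label{logF}
\log\cF(\delta)=g(\delta)-d_0\log\delta+h_0+O(\delta^{C_0}),\qquad
g(\delta)=\sum_{l=1}^r\frac{\hat h_l}{\rho_l}\delta^{-\rho_l}.
\end{equation}
The $j$th derivative of the remainder is $O(\delta^{C_0-j})$, and $(R)$ holds.

(ii) Under $(R)$ we have $W(x)\gg x^\rho$ for large $x$, so $(G)$ holds. For each $s\ge0$,
\begin{equation}\label{cauchy}
(\log\cF)^{(s)}(z)\ll(\Re z)^{-\rho-s},\qquad\Re z>0.
\end{equation}
Moreover $\log\cF\asymp\delta^{-\rho}$, $\kappa_1\asymp\delta^{-\rho-1}$ and $\kappa_2\asymp\delta^{-\rho-2}$ as $\delta\to0$.
\end{lemma}

\proof (i) This is Meinardus' argument; see \cite[Lemma 1]{GS}. Mellin inversion gives
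\[
\log\cF(\delta)=\frac1{2\pi\ii}\int_{\Re s=\rho+1}\delta^{-s}\Gamma(s)\chi(s)D(s)\,ds.
\]
By $(II)$ and Stirling's formula, the integrand decays exponentially, so we may move the line to $\Re s=-C_0$. The residues at $\rho_1,\dots,\rho_r$ sum to $g(\delta)$, and the residue at $0$ is $h_0-d_0\log\delta$. The remaining integral may be differentiated under the integral sign, which gives the remainder estimates.

The case $i=3$ gives $\sum b_ke^{-k\delta}\sim A_r\Gamma(\rho)\delta^{-\rho}$. Since $b_k\ge0$, Karamata's Tauberian theorem \cite{K} yields $B(x)\sim A_rx^\rho/\rho$.

(ii) For a small fixed $\eps$ we have $B(x)-B(\eps x)\gg x^\rho$, so $W(x)\gg x^\rho$. As $B(x)\ll x^\rho$ for all $x>0$, partial summation gives $\sum b_ke^{-ku}\ll u^{-\rho}$ for all $u>0$. Therefore
\[
|\log\cF(z)|\le\sum_{j\ge1}\frac1j\sum_kb_ke^{-jk\Re z}\ll(\Re z)^{-\rho},
\]
and Cauchy's estimate gives \eqref{cauchy}. In all three cases $\kappa_2\ge\frac14\sum k^2b_ke^{-k\delta}\gg\delta^{-\rho-2}$. Integration gives the lower bounds for $\kappa_1$ and $\log\cF$. \qed

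\subsection{Asymptotics of $M_n$}

\begin{proposition}\label{Mn}
Conditions $(I)$ and $(II)$ imply \eqref{explicit}.
\end{proposition}

\proof Put $\tau=(\hat h_r/n)^{1/(\rho+1)}$ and $u_l=(\hat h_l/\hat h_r)\tau^{\rho-\rho_l}$ for $l<r$. Then
\[
n\tau y+g(\tau y)=\hat h_r\tau^{-\rho}\Big(y+\frac{y^{-\rho}}\rho+\sum_{l<r}u_l\frac{y^{-\rho_l}}{\rho_l}\Big).
\]
Regard the $u_l$ for the moment as small independent variables. The bracket has a unique critical point $y(u)$ near $1$, analytic in $u$. Let $\Psi(u)$ be the critical value. Then $\Psi(0)=1+1/\rho$ and $\partial\Psi/\partial u_j=y(u)^{-\rho_j}/\rho_j$. In the variable $w=y^{-\rho-1}$ the critical point equation is
\[
w=1+\psi(w),\qquad\psi(w)=-\sum_{l<r}u_lw^{(\rho_l+1)/(\rho+1)}.
\]
Lagrange's formula states that, for $G$ analytic at $1$ and small $u$,
\[
G(w)=G(1)+\sum_{k\ge1}\frac1{k!}\,(G'\psi^k)^{(k-1)}(1).
\]
Let $|m|\ge2$ and choose $j$ with $m_j\ge1$. Take $G(w)=w^{\rho_j/(\rho+1)}/\rho_j$, so that $G(w)=\partial\Psi/\partial u_j$. The monomial $u^m/u_j$ occurs in $G'\psi^{|m|-1}$ together with the power $w^{\lambda(m)+|m|-2}$. Hence
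\[
[u^m]\Psi=\frac{(-1)^{|m|+1}}{(\rho+1)\prod_lm_l!}\prod_{t=1}^{|m|-2}(\lambda(m)+t).
\]
For $\lambda(m)\ge0$ the last product is $\Gamma(\lambda(m)+|m|-1)/\Gamma(\lambda(m)+1)$. In this form the formula also gives the correct values $1+1/\rho$ and $1/\rho_j$ for $|m|=0$ and $|m|=1$.

Now return to the original $u_l$. Each $\tau^{-\rho}u^m$ is a constant multiple of $n^{\lambda(m)}$. Taylor's formula of sufficiently high order therefore gives, with $\delta^*=\tau y(u)$,
\begin{equation}\label{crit}
n\delta^*+g(\delta^*)=\sum_{\lambda(m)\ge0}K_m(n/\hat h_r)^{\lambda(m)}+o(1).
\end{equation}
The function $\Phi(\delta)=n\delta+\log\cF(\delta)$ has its minimum at $\delta_n$. By Lemma~\ref{gen}, we have $\delta_n\sim\tau\sim\delta^*$ and $\Phi'(\delta^*)=O(1/\tau)$, and $\Phi''\sim(\rho+1)\hat h_r\tau^{-\rho-2}$ between $\delta_n$ and $\delta^*$. So $\Phi(\delta^*)-\Phi(\delta_n)=O(\tau^\rho)$. Inserting \eqref{logF} and \eqref{crit} in $M_n=e^{\Phi(\delta_n)}/\sqrt{2\pi\Phi''(\delta_n)}$ proves the claim. \qed

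\subsection{The peaks of the characteristic function}

{\bf Preliminaries.} In this subsection and the next we assume only $(G)$. Put $\nu_k=b_k$ for $i=2,3$. For $i=1$ put $\nu_k=\sum_{d\mid k}(d/k)b_d$, so that $f^{(1)}(z)=\exp(\sum\nu_kz^k)$. In all cases $b_k\le\nu_k\ll k^{C_1+1}$.

We can write $U_\delta=\sum kZ_k$ with independent $Z_k$. For $i=1,3$, $Z_k$ is Poisson with mean $\nu_ke^{-k\delta}$. For $i=2$ it is binomial with parameters $b_k$ and $(1+e^{k\delta})^{-1}$. The variances $v_k=\operatorname{Var}Z_k$ increase as $\delta\downarrow0$, and
\[
\tfrac14\nu_ke^{-k\delta}\le v_k\le\nu_ke^{-k\delta},\qquad\sigma^2=\sum k^2v_k.
\]
For both types of distribution,
\[
|\phi_\delta(\alpha)|\le e^{-V_\delta(\alpha)},\qquad V_\delta(\alpha):=2\sum_kv_k\sin^2\pi k\alpha.
\]
As $\delta\downarrow0$, $V_\delta$ increases to a limit $V_0\le\infty$. We have $\gamma\le e^{-V_0}$ and $V_0(\theta)\ge\frac12\sum\nu_k\sin^2\pi k\theta$. Since $|\sin(x-y)|\le|\sin x|+|\sin y|$,
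\begin{equation}\label{sub}
V_\delta(\alpha-\alpha')\le2V_\delta(\alpha)+2V_\delta(\alpha').
\end{equation}

Let $X=(2C_1+12)\delta^{-1}\log(1/\delta)$ and $\omega=W(1/\delta)/(2\delta^2X^2)$. By $(G)$, $\omega\to\infty$. Moreover
\[
\sum_{k>X}k^3v_k\ll e^{-\delta X/2}\sum_kk^{C_1+4}e^{-k\delta/2}\ll\delta,\qquad
\sigma^2\ge\frac{W(1/\delta)}{4e\delta^2}=\frac{\omega X^2}{2e}.
\]
Consequently $\sigma\to\infty$ and
\begin{equation}\label{lyap}
|\kappa_3|\le\sum k^3v_k\le X\sigma^2+o(1)=o(\sigma^3).
\end{equation}

The inequality $\sin^2\pi x\ge4x^2$ for $|x|\le\frac12$ gives, for small $\delta$,
\begin{align}
V_\delta(\alpha)&\ge4\alpha^2\sigma^2,&&|\alpha|\le1/(2X),\label{Va}\\
V_\delta(\alpha)&\ge\tfrac12\alpha^2\delta^{-2}W(1/\delta)=\omega\alpha^2X^2,&&|\alpha|\le\delta/2,\label{Vb}\\
V_\delta(\alpha)&\ge\tfrac18W\big(1/(2|\alpha|)\big),&&\delta/2\le|\alpha|\le1/2.\label{Vc}
\end{align}
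Here we kept the terms with $k\le X$, $k\le1/\delta$ and $k\le1/(2|\alpha|)$, respectively. In the last two cases we used $v_k\ge b_k/(4e)$.

For $T\ge1$ define the compact sets
\[
E_\delta(T)=\{\alpha\in\TT:V_\delta(\alpha)\le T\},\qquad H_T=\bigcap_{\delta>0}E_\delta(T)=\{\theta:V_0(\theta)\le T\}.
\]

\begin{lemma}\label{peaks}
(i) $H_T$ has $O(e^{\sqrt T})$ elements. The sum $\sum_\theta\gamma(\theta)$ is finite, and $\sum_{\theta\notin H_T}\gamma(\theta)\to0$ as $T\to\infty$.

(ii) For each $\eps>0$, $\int_\TT e^{-\eps V_\delta(\alpha)}d\alpha\ll1/\sigma$ as $\delta\to0$.

(iii) For fixed $T$ and all sufficiently small $\delta$, every point of $E_\delta(T)$ is within $\sqrt T/\sigma$ of $H_T$.
\end{lemma}

\proof Choose $y_0\ge1$ such that $W(y)\ge32\log^2y$ for $y\ge y_0$, and put $\eta_T=e^{-\sqrt T}/(2y_0)$. Let $\delta$ be so small that \eqref{Va}--\eqref{Vc} hold and $\omega\ge1$. This restriction does not involve $T$.

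Let $x\le\frac12$ be the distance between two points of $E_\delta(T)$. By \eqref{sub}, $V_\delta(x)\le4T$. If $\delta/2\le x<\eta_T$, then \eqref{Vc} gives $V_\delta(x)>4T$, which is impossible. So \eqref{Vb} and \eqref{Va} yield
\begin{equation}\label{gap}
x<\eta_T\ \Longrightarrow\ x\le\frac{2\sqrt{T/\omega}}X,
\qquad\qquad
x\le\frac1{2X}\ \Longrightarrow\ x\le\frac{\sqrt T}\sigma.
\end{equation}

(i) Let $\delta\to0$ in the first implication. It shows that distinct points of $H_T$ are at least $\eta_T$ apart, which bounds $\#H_T$. The other claims follow from
\[
\sum_{\theta\notin H_T}\gamma(\theta)\le\sum_{j\ge0}e^{-T-j}\,\#H_{T+j+1}.
\]

(ii) Divide $\TT$ into $O(e^{\sqrt T})$ arcs shorter than $\eta_T$. By the first implication, the part of $E_\delta(T)$ in one such arc is covered by $O(\sqrt T)$ arcs of length $1/(2X)$. By the second, its part in each of these has diameter at most $\sqrt T/\sigma$. So $E_\delta(T)$ has measure $O(Te^{\sqrt T}/\sigma)$, uniformly in $T\ge1$, and
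\[
\int_\TT e^{-\eps V_\delta(\alpha)}d\alpha\ll\frac1\sigma\sum_{j\ge1}e^{-\eps(j-1)}je^{\sqrt j}\ll\frac1\sigma.
\]

(iii) The compact sets $E_\delta(T)$ decrease to $H_T$. So for small $\delta$ each point of $E_\delta(T)$ is at a distance $x<\eta_T$ from a point of $H_T\subset E_\delta(T)$. Once $\omega\ge16T$, the two implications in \eqref{gap} apply in succession. \qed

\subsection{The local limit theorem and completion of the proof of Theorem~\ref{main}}

For $m\in\ZZ$ put
\[
\fS(m;\delta)=\sum_{\theta\in\TT}\gamma(\theta)\frac{\phi_\delta(\theta)}{|\phi_\delta(\theta)|}\,\ee(-m\theta).
\]
The terms $\theta$ and $-\theta$ are complex conjugate, so $\fS(n;\delta_n)=\fS_n$.

\begin{theorem}[Local limit theorem]\label{llt}
Under $(G)$, as $\delta\to0$,
\[
\sup_{m\in\ZZ}\Big|\sqrt{2\pi}\,\sigma\,\PP(U_\delta=m)-e^{-(m-\kappa_1)^2/(2\sigma^2)}\,\fS(m;\delta)\Big|\to0.
\]
\end{theorem}

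\proof We find the shape of the peak at $0$, show that the other peaks have the same shape, and then add their contributions.

{\bf Step 1.} Uniformly for bounded $t$,
\begin{equation}\label{clt}
\phi_\delta(t/\sigma)\,\ee(-t\kappa_1/\sigma)=e^{-2\pi^2t^2}+o(1).
\end{equation}
In the Poisson case the logarithm of the left side is $-2\pi^2t^2+O(\sigma^{-3}\sum k^3v_k)$, and \eqref{lyap} applies. In the binomial case, split $Z_k$ into Bernoulli variables with parameter $p=(1+e^{k\delta})^{-1}$. After centering, each contributes a factor
\[
\exp\big(-2\pi^2t^2k^2p(1-p)/\sigma^2\big)+O\big(k^3p(1-p)/\sigma^3\big).
\]
We conclude by \eqref{lyap} and the inequality
\begin{equation}\label{prod}
\Big|\prod a_j-\prod a_j'\Big|\le\sum|a_j-a_j'|,\qquad|a_j|,|a_j'|\le1.
\end{equation}

{\bf Step 2.} For all $\theta$ and $x$,
\begin{equation}\label{cov}
|\phi_\delta(\theta+x)-\phi_\delta(\theta)\phi_\delta(x)|\le\sum_kv_k\,|\ee(k\theta)-1|\,|\ee(kx)-1|.
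\end{equation}
In the Poisson case the two terms on the left have logarithms with nonpositive real parts, and these differ by $\sum v_k(\ee(k\theta)-1)(\ee(kx)-1)$. In the binomial case use \eqref{prod} and the identity
\[
(1-p+pzz')-(1-p+pz)(1-p+pz')=p(1-p)(z-1)(z'-1).
\]

Suppose that $V_0(\theta)<\infty$ and take $x=t/\sigma$. By Cauchy's inequality, for any $k_0$ the right side of \eqref{cov} is at most
\[
\frac{4\pi|t|}\sigma\sum_{k\le k_0}k\nu_k+4\pi|t|\Big(\sum_{k>k_0}\nu_k\sin^2\pi k\theta\Big)^{1/2}.
\]
Let $\delta\to0$ and then $k_0\to\infty$. With \eqref{clt} we obtain, uniformly for bounded $t$,
\begin{equation}\label{shape}
\phi_\delta(\theta+t/\sigma)=\phi_\delta(\theta)\,\ee(t\kappa_1/\sigma)\,e^{-2\pi^2t^2}+o(1).
\end{equation}

{\bf Step 3.} Fix $T$ and write
\[
\sigma\PP(U_\delta=m)=\sigma\int_\TT\phi_\delta(\alpha)\ee(-m\alpha)\,d\alpha.
\]
For small $\delta$ the arcs $\|\alpha-\theta\|\le\sqrt T/\sigma$, $\theta\in H_T$, are disjoint. Outside them $V_\delta>T$, by Lemma~\ref{peaks}(iii). So the complement contributes at most $e^{-T/2}\sigma\int_\TT e^{-V_\delta/2}\ll e^{-T/2}$, by Lemma~\ref{peaks}(ii).

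By \eqref{shape} the arcs contribute, uniformly in $m$,
\[
\sum_{\theta\in H_T}\phi_\delta(\theta)\ee(-m\theta)
\int_{-\sqrt T}^{\sqrt T}e^{-2\pi^2t^2}\,\ee\Big(-t\,\frac{m-\kappa_1}\sigma\Big)dt+o(1).
\]
Here $\phi_\delta(\theta)=\gamma(\theta)\phi_\delta(\theta)/|\phi_\delta(\theta)|+o(1)$, and the integral is $(2\pi)^{-1/2}e^{-(m-\kappa_1)^2/(2\sigma^2)}+O(e^{-T})$. So the upper limit of the supremum in the theorem is
\[
O\Big(e^{-T/2}+\sum_{\theta\notin H_T}\gamma(\theta)\Big).
\]
This tends to $0$ as $T\to\infty$, by Lemma~\ref{peaks}(i). \qed

\noindent{\bf Proof of Theorem~\ref{main}.} Part (a) follows from Lemma~\ref{peaks}(i), \eqref{rep} and Theorem~\ref{llt} with $\delta=\delta_n$ and $m=n$. Part (c) is Proposition~\ref{Mn}.

For (b), suppose first that $\gamma$ vanishes on $(0,1)$. Then $\fS_n=1$, so $c_n\sim M_n$.

Next, define $\delta_x$ and $M_x$ for real $x>0$ by the same formulae as for integers. Then
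\begin{equation}\label{dx}
\frac{d\delta_x}{dx}=-\frac1{\kappa_2},\qquad
\frac{d\kappa_s}{dx}=\frac{\kappa_{s+1}}{\kappa_2},\qquad
\frac{d\log M_x}{dx}=\delta_x-\frac{\kappa_3}{2\kappa_2^2}.
\end{equation}
The last expression tends to $0$ by \eqref{lyap}. Hence $c_n\sim M_n$ implies $c_{n+1}/c_n\to1$.

Finally, suppose that $c_{n+1}/c_n\to1$ and let $z=e^{-\delta}\ee(\theta)$. Since $\cF(\delta)\to\infty$,
\[
|(1-z)f(z)|\le1+\sum_{n\ge1}|c_n-c_{n-1}|e^{-n\delta}=o(\cF(\delta)).
\]
Thus $|1-\ee(\theta)|\gamma(\theta)=0$. \qed

\subsection{The error term: proof of Theorem~\ref{error}}

By Lemma~\ref{gen}(ii), $\sigma\asymp\delta^{-1-\rho/2}$ and $\kappa_s/\sigma^s\ll\delta^{(s-2)\rho/2}$. By \eqref{Vc}, for each fixed $0<\eps<1$ and small $\delta$,
\begin{equation}\label{near}
|\phi_\delta(\alpha)|\le\exp(-c\delta^{-\eps\rho}),\qquad\delta/2\le\|\alpha\|\le\delta^\eps.
\end{equation}

{\bf Step 1. The major arc.} We show that for every $N>0$, with $\delta=\delta_n$,
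\begin{equation}\label{major}
\frac{|c_n-S_N(n)|}{M_n}\le\sqrt{2\pi}\,\sigma\int_{\|\alpha\|\ge\delta}|\phi_\delta(\alpha)|\,d\alpha+o(\delta^N).
\end{equation}
Put $t=2\pi\sigma\alpha$ and $J=\lfloor N/\rho\rfloor$. By \eqref{Vb}, $|\phi_\delta(\alpha)|\le e^{-ct^2}$ for $|\alpha|\le\delta/2$. Together with \eqref{near}, this shows that the range $|\alpha|\le\delta$, $|t|>\log(1/\delta)$ contributes less than any power of $\delta$.

For $|t|\le\log(1/\delta)$, Taylor's formula and \eqref{cauchy} give
\[
\phi_\delta(\alpha)\ee(-n\alpha)=e^{-t^2/2}
\exp\Big(\sum_{s=3}^{2J+3}\frac{\kappa_s(\ii t)^s}{s!\,\sigma^s}+O\big(\delta^{(J+1)\rho}t^{2J+4}\big)\Big).
\]
The argument of the last exponential is $o(1)$. Expand it, keeping the monomials $\prod_s(\kappa_s/\sigma^s)^{m_s}$ with $\sum(s-2)m_s\le2J+1$. The error is at most $\delta^{(J+1)\rho}e^{-t^2/2}$ times a fixed polynomial in $|t|$. Odd powers of $t$ integrate to zero, and
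\[
\frac1{\sqrt{2\pi}}\int_{\mathbb R}(\ii t)^{2k}e^{-t^2/2}dt=(-1)^k(2k-1)!!.
\]
So the arc $|\alpha|\le\delta$ contributes $\sum_{j\le J}Q_j+O(\delta^{(J+1)\rho})$ to $c_n/M_n$. As $(J+1)\rho>N$, this proves \eqref{major}.

{\bf Step 2. The case $N<L$.} Choose $N<N'<L$ and put $\eps=1-N/N'$. For small $\delta$ we have $|\phi_\delta|\le\delta^{N'}$ on $\|\alpha\|\ge\delta$. Lemma~\ref{peaks}(ii) gives
\[
\sigma\int_{\|\alpha\|\ge\delta}|\phi_\delta|\le\delta^{N}\sigma\int_\TT e^{-\eps V_\delta}\ll\delta^N,
\]
and \eqref{EN} follows.

{\bf Step 3. The converse.} Suppose that \eqref{EN} holds for some $N>0$. In particular $c_n\sim M_n$. We must show that $L\ge N$.

Consider monomials in $\delta,\kappa_2^{\pm1},\kappa_3,\kappa_4,\dots$. Assign the order $1$ to $\delta$ and the order $-\rho-s$ to $\kappa_s$. A monomial of order $w$ is then $O(\delta^w)$. The monomials in $Q_j$ have order $j\rho\ge0$. By \eqref{dx}, differentiation in $x$ raises the order by $\rho+1$, and the monomials in $(\log M_x)'$ have order at least $1$. By induction, $S_N^{(j)}(x)\ll M_x\delta_x^j$ for each $j$. Also $M_{x+O(1)}\sim M_x$ and $\delta_{x+O(1)}\sim\delta_x$.

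Fix an integer $j>N$ and let $\Delta$ be the backward difference operator. Then $\Delta^jS_N(n)\ll M_n\delta_n^j$, so \eqref{EN} gives $\Delta^jc_n\ll c_n\delta_n^N$ for large $n$. Since $(1-z)^jf(z)=\sum_n(\Delta^jc_n)z^n$, we get
\[
|1-e^{-\delta}\ee(\alpha)|^j\,|\phi_\delta(\alpha)|\ll\frac1{\cF(\delta)}+\sum_{n\ge1}\delta_n^N\,\PP(U_\delta=n).
\]
Here $1/\cF(\delta)\le\exp(-c\delta^{-\rho})$. If $n\ge\kappa_1(2\delta)$, then $\delta_n\le2\delta$. For the other $n$ we use $\delta_n\le\delta_1$ and Markov's inequality:
\[
\PP\big(U_\delta<\kappa_1(2\delta)\big)\le e^{\delta\kappa_1(2\delta)}\frac{\cF(2\delta)}{\cF(\delta)}
=\exp\Big(-\int_\delta^{2\delta}(u-\delta)\kappa_2(u)\,du\Big)\le\exp(-c\delta^{-\rho}).
\]
Therefore
\begin{equation}\label{conv}
\|\alpha\|^j\,|\phi_\delta(\alpha)|=O(\delta^N).
\end{equation}
Use \eqref{conv} for $\|\alpha\|\ge\delta^\eps$, and \eqref{near} for $\delta\le\|\alpha\|\le\delta^\eps$. This gives $L\ge N-j\eps$ for every small $\eps$, which completes the proof of (a). The same argument shows that if \eqref{EN} holds with $o$ in place of $O$, then so does \eqref{conv}.

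{\bf Step 4. Weighted partitions.} Let $i=1$. Since $L_p\ge B(p-1)\to\infty$, the minimum $L^*=\min_pL_p$ is attained at some prime $p$. If $L^*<\infty$, then \eqref{mod} gives
\begin{equation}\label{low}
|\phi_\delta(1/p)|\ge\prod_{p\nmid k}\big(\tanh\tfrac{k\delta}2\big)^{b_k}\ge\big(\tanh\tfrac\delta2\big)^{L^*}\gg\delta^{L^*}.
\end{equation}
So $L\le L^*$, and we may assume $L^*>0$. Let $0<N<L^*$; if the weights are integers and $L^*<\infty$, we also allow $N=L^*$. We claim that
\begin{equation}\label{bose}
\max_{\|\alpha\|\ge\delta}|\phi_\delta(\alpha)|\ll\delta^N,\qquad
\sigma\int_{\|\alpha\|\ge\delta}|\phi_\delta(\alpha)|\,d\alpha\ll\delta^N.
\end{equation}

The range $\delta\le\|\alpha\|\le\sqrt\delta$ is covered by \eqref{near}. Fix $\eta>0$ with $B(1/(2\eta))\ge2N+2+\rho$. For $\sqrt\delta\le\|\alpha\|\le\eta$ and small $\delta$, each $k\le1/(2\eta)$ contributes a factor at most $\delta^{b_k/2}$ to \eqref{mod}. Thus $|\phi_\delta(\alpha)|\ll\delta^N/\sigma$ in this range.

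Now let $\|\theta\|\ge\eta$. The total weight of the $k$ with $k\theta\notin\ZZ$ is infinite if $\theta$ is irrational. It equals $L_q\ge L^*$ if $\theta$ has denominator $q$. So some finite set $\mathcal K$ of such $k$ has weight at least $N$. By \eqref{mod}, on a fixed neighbourhood of $\theta$,
\[
|\phi_\delta(\alpha)|\ll\delta^N|\tilde\phi_\delta(\alpha)|,
\]
where $\tilde\phi_\delta$ is the characteristic function obtained by setting $b_k=0$ for $k\in\mathcal K$. The new weights satisfy $(R)$ with the same $\rho$. Hence $\int_\TT|\tilde\phi_\delta|\ll1/\sigma$ by Lemma~\ref{peaks}(ii). Finitely many of these neighbourhoods cover $\|\theta\|\ge\eta$, and \eqref{bose} follows.

The first bound in \eqref{bose} gives $L=L^*$. The second, with \eqref{major}, gives \eqref{EN} for $N=L$ and integer weights. Finally, an error $o(M_n\delta_n^L)$ would give $\phi_\delta(1/p)=o(\delta^L)$ by Step 3, contrary to \eqref{low}. \qed

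\subsection{Irrational frequencies: proof of Theorem~\ref{irr}}

{\bf Part (a).} Let $\theta$ be irrational. There are infinitely many reduced fractions $a/q$ with $|\theta-a/q|<1/(2q^2)$. For such $q$ the points $k\theta$, $0\le k<q$, are at least $1/(2q)$ apart on $\TT$. So at most $4tq$ integers $1\le k<q$ satisfy $\|k\theta\|\le t$, and their total weight is $O(tq^{1+\beta})$.

Take $t=\eps q^{\rho-1-\beta}$ with a small fixed $\eps$. For large $q$ these integers, together with all $k\le\eps q$, carry at most half of $B(q-1)$. Hence
\[
\sum_{\eps q<k<q}b_k\|k\theta\|^2\gg q^\rho t^2\gg q^{3\rho-2-2\beta}\ge1.
\]
Thus $\sum b_k\|k\theta\|^2$ diverges, and $\gamma(\theta)=0$.

Now let $\theta=a/q$ in lowest terms, with $q\ge2$. The series diverges exactly when $L_q=\infty$. Also $\|k\theta\|=\frac12$ exactly when $q$ is even and $k\equiv q/2\pmod q$. It remains to apply Theorem~\ref{main}(b).

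\medskip
{\bf Part (b).} Let $\theta=(\sqrt5-1)/2$ and $0<\xi<1$. For every real $y\ge1$ and every prime $p$ there is an integer $k$ with
\begin{equation}\label{fib}
y\le k\le y+6y^\xi,\qquad\|k\theta\|\le3y^{-\xi},\qquad p\nmid k.
\end{equation}
To see this, take consecutive Fibonacci numbers $F<F'\le2F$ with $y^\xi\le F\le2y^\xi$. They are coprime denominators of convergents of $\theta$. So $\|F\theta\|,\|F'\theta\|\le1/F$, and some integer $k_0\in[y,y+F)$ has $\|k_0\theta\|\le2/F$. One of $k_0$, $k_0+F$, $k_0+F'$ is prime to $p$, and it satisfies \eqref{fib}.

Let $p(j)$ be the $(t+1)$st prime, where $2^t$ is the largest power of $2$ dividing $j$. Each prime is thus assigned to an infinite arithmetic progression of indices $j$. Below we choose points $y_j$, and let $k_j$ satisfy \eqref{fib} with $y=y_j$ and $p=p(j)$. The weights will be supported on the $k_j$ with $j$ large.

Call two Dirichlet series \emph{equivalent} if their difference continues analytically to some half-plane $\Re s>-c$, with polynomial growth in vertical strips. Changing finitely many terms preserves equivalence.

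\smallskip
\emph{The case $\rho<2/3$.} Choose $\rho/2<\xi<1-\rho$ and $y_j=j^{1/\rho}$. Since $y_{j+1}-y_j\asymp y_j^{1-\rho}$, the $k_j$ are eventually increasing. Set $b_{k_j}=1$. In vertical strips,
\[
k_j^{-s}-y_j^{-s}\ll|s|\,y_j^{\xi-1-\Re s},
\]
which is summable for $\Re s>\rho+\xi-1$. So $D(s)$ is equivalent to $\zeta(s/\rho)$. Also $\sum b_k\|k\theta\|^2\ll\sum j^{-2\xi/\rho}<\infty$.

\smallskip
\emph{The case $\rho\ge2/3$.} The hypotheses give $\rho<2$ and allow us to choose
\[
\rho/2<\xi<\min(1,1+\beta-\rho).
\]
Put $d=1/(1-\xi)$, so that $\rho d>1$. Let $y_j=Cj^d$ and $w_j=j^{\rho d-1}$, where $C$ is a large constant. Then
\[
\sum_jw_jy_j^{-s}=C^{-s}\zeta(ds-d\rho+1),
\]
whose only pole is a simple one at $\rho$. We move the masses $w_j$ to the points $k_j$, and then round them.

Fix an integer $J>\rho d$. Let $\ell_{j,u}$, $0\le u<J$, be the values at $y_j$ of the Lagrange basis polynomials with nodes $k_j,\dots,k_{j+J-1}$. By \eqref{fib},
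\[
\Big|\frac{k_{j+u}-y_j}{y_{j+1}-y_j}-u\Big|\le6C^{\xi-1}+o(1),\qquad j\to\infty.
\]
So we can fix $C$ such that, for all large $j$, we have $k_{j+1}-k_j\asymp y_j^\xi$ and the numbers $|\ell_{j,0}-1|,|\ell_{j,1}|,\dots,|\ell_{j,J-1}|$ are at most $1/(2J)$. Then
\[
w_j':=\sum_{u<J}w_{j-u}\ell_{j-u,u}\in[w_j/2,\,3w_j/2].
\]
The interpolation error formula gives, in vertical strips,
\[
y_j^{-s}-\sum_{u<J}\ell_{j,u}k_{j+u}^{-s}\ll(1+|s|)^Jy_j^{-\Re s-J/d}.
\]
After multiplication by $w_j$, this is summable for $\Re s>\rho-J/d$. Hence $\sum w_j'k_j^{-s}$ is equivalent to $\sum w_jy_j^{-s}$.

For the rounding we use the second order error feedback familiar from sigma-delta quantization. Starting from a large $j_0$, choose the integers $b_{k_j}$ one after another so that
\[
P(x)=\sum_{j\ge j_0,\ k_j\le x}(b_{k_j}-w_j')(x-k_j)
\quad\text{satisfies}\quad|P(k_{j+1})|\le\frac{k_{j+1}-k_j}2.
\]
The function $P$ is piecewise linear, and $P(x)\ll x^\xi$. Its slopes are bounded, because consecutive gaps are comparable. So the jumps of the slope, $b_{k_j}-w_j'$, are bounded too. For large $\Re s$,
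\[
\sum_{j\ge j_0}(b_{k_j}-w_j')k_j^{-s}=s(s+1)\int_1^\infty P(x)x^{-s-2}dx,
\]
and the integral converges absolutely for $\Re s>\xi-1$.

Since $w_j'\to\infty$, only finitely many $b_{k_j}$ are negative; replace them by $0$. Then $D(s)$ is equivalent to $C^{-s}\zeta(ds-d\rho+1)$. For large $j$ we have $b_{k_j}\asymp w_j\asymp k_j^{\rho-1+\xi}\le k_j^\beta$. Finally, $\sum b_k\|k\theta\|^2\ll\sum j^{(\rho-2\xi)d-1}<\infty$.

\smallskip
In both cases $(I)$ and $(II)$ hold. If a prime $p$ divides $q$, the indices with $p(j)=p$ alone give $\sum_{k\le x,\,q\nmid k}b_k\gg_qx^\rho$. On the other hand, $\theta$ is irrational and $\sum b_k\|k\theta\|^2<\infty$, so $\gamma^{(2)}(\theta)>0$ and $\gamma^{(3)}(\theta)>0$. By Theorem~\ref{main}(b), $c_n\not\sim M_n$. \qed

\end{document}
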